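# A Short Proof of the Axiomatic Guarantees of Continuous Phragmén

Claude

*Autonomous unpublished manuscript*

## Abstract

A price system explains a committee in an approval election by recording how much money each voter has and which selected candidates she pays for. Boehmer, Kreisel, and Peters introduced Continuous Phragmén, a rule that constructs such an explanation for any committee, and proved that it satisfies nine axioms. We give a simpler, self-contained proof of their theorem for the same rule. One relabelling argument and two short claims replace the four inductive claims of the original proof. The first of our claims shows that a candidate's cost is shared equally whenever no other candidate's set of supporters crosses its own. The second bounds when a voter can be blocked, and it yields all three budget-uniformity axioms as well as the axiom on single-winner payments.

## 1 Introduction

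Voters who are presented with a committee may want to know how much say they had in it and why a candidate they like was left out. Boehmer, Kreisel, and Peters [1] answer such questions with *price systems*: voters hold individual budgets and jointly pay one unit for each selected candidate. Their main result [1, Theorem 4.3] is that one rule, Continuous Phragmén, produces price systems satisfying nine axioms at once.

The rule has many interacting parts. Voters earn and spend money, are blocked, are reactivated, and lose savings. The proof in [1, Appendix C.2] follows these operations through four inductive claims: two for symmetry, with nine invariants in total, one for laminar profiles, with a second induction nested inside, and one for perfect coverage, with four invariants. We show that it suffices to answer three questions.

- **(Q1) Does the rule use names?** It does not, so relabelling a run gives symmetry.
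- **(Q2) Can the supporters of an unpaid candidate be treated differently?** Not if every supporter set meeting theirs is nested with it (Claim 1). This needs a single induction hypothesis, and it gives the equal payments required on laminar profiles.
- **(Q3) When can a voter be blocked?** Two one-line estimates give necessary conditions (Claim 2). Under each of the three uniformity axioms they show that nobody is ever blocked, so that all budgets equal the elapsed time. They also give the axiom on single-winner payments.

The proof yields slightly more than the theorem. Claim 1 applies to profiles that are not laminar, and the strict inequality for single-winner payments comes with an explicit gap.

Sections 2 and 3 give the definitions, Section 4 states the theorem and the rule, and Section 5 contains the proof.

**Related Work.** The rule, the axioms, and the theorem are from [1], which contains the only earlier proof we know. We use none of its results, but we reuse several of its ideas. The arguments for 1-stability, budget-averaging, and Proposition 3.1 are essentially theirs, as is the use of automorphisms for perfect symmetry. The comparisons in Claim 1 and the estimates in Claim 2 also occur there, within the analyses of individual axioms. Our contribution is to isolate these two claims and derive the axioms from them without the remaining invariants. Relabelling is the standard way to prove anonymity and neutrality.

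Price systems and laminar proportionality go back to Peters and Skowron [3], and Peters et al. [4] developed prices as explanations of collective decisions. For Phragmén's original rules, see Brill et al. [2].

## 2 Preliminaries

### 2.1 General Definitions

There are a set $V$ of $n$ voters and a set $C$ of candidates. In the *profile* $A$, voter $i$ approves $A_i\subseteq C$. The *supporters* of $c$ are $V[c]=\{i: c\in A_i\}$. As in [1], all sets $A_i$ and $V[c]$ are nonempty. An *approval winner* is a candidate maximizing $|V[c]|$. A *committee* is a nonempty set $W\subseteq C$. We put $k=|W|$ and call the elements of $W$ *members*.

A profile is *laminar* if it can be decomposed into unanimous profiles, in which all voters approve the same candidates, by repeating two operations:

- *delete* a candidate whom all voters of the current profile approve;
- *split* the voters and candidates of the current profile into parts $(V_1,C_1)$ and $(V_2,C_2)$ with no approvals between the parts.

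Induction on the decomposition gives two facts.

- **(L1)** Any two supporter sets are nested or disjoint.
- **(L2)** At every split, the candidates in $C_\ell$ have all their supporters in $V_\ell$, for $\ell=1,2$. Each candidate outside $C_1\cup C_2$ is approved by all or none of $V_1\cup V_2$.

### 2.2 Price Systems

A *price system* consists of payments $p(i,d)\ge0$ for $i\in V$ and $d\in W$, and residuals $r_i\ge0$. Voters pay only for members they approve, and each member receives a total of $1$. The *budget* of $i$ is $b_i=r_i+\sum_{d\in W}p(i,d)$. The system is *budget-uniform* if all budgets are equal.

We introduce a symbol $\bot$ with $V[\bot]=\emptyset$. For $c\in C\setminus W$ and $d\in W\cup\{\bot\}$, define the *load*
$$
L(c,d)=\sum_{i\in V[c]\setminus V[d]}r_i+\sum_{i\in V[c]\cap V[d]}p(i,d).
$$
The *constraint* $(c,d)$ is the inequality $L(c,d)\le1$. It is *tight* if equality holds.

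## 3 Axioms

We recall the nine axioms of [1]. A rule satisfies an axiom if all its outputs do.

### 3.1 Structural Coherence

A *profile automorphism* is a pair of permutations $\sigma$ of $V$ and $\pi$ of $C$ with $A_{\sigma(i)}=\pi(A_i)$ for all $i$. It is an *automorphism of $(A,W)$* if also $\pi(W)=W$.

**Axiom 1 (Symmetry).** Every automorphism of $(A,W)$ satisfies $p(\sigma(i),\pi(d))=p(i,d)$ and $r_{\sigma(i)}=r_i$ for all $i\in V$ and $d\in W$.

**Axiom 2 (Laminar-Coherence).** If $A$ is laminar, then $p(i,d)=1/|V[d]|$ for all $d\in W$ and $i\in V[d]$, and voters with equal approval sets have equal residuals.

### 3.2 Faithful Representation of Influence

**Axiom 3 (1-Stability).** All constraints $(c,d)$ hold, including those with $d=\bot$.

**Axiom 4 (Single-Winner-Payment-Responsiveness).** Suppose $W=\{d\}$ and $d$ is not an approval winner. If $i,j\in V[d]$, and $j$ approves an approval winner while $i$ does not, then $p(i,d)>p(j,d)$.

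**Axiom 5 (Budget-Averaging).** If $b_i<k/n$, then increasing $r_i$ alone by any positive amount violates 1-stability.

### 3.3 Alignment with Proportionality

For a laminar profile, $W$ is *laminar proportional* if one of the following holds:

- all members are approved by all voters;
- $W\setminus\{c\}$ is laminar proportional after the deletion of a candidate $c$ approved by all voters;
- there is a split with $|W\cap C_1|/|V_1|=|W\cap C_2|/|V_2|$ such that each $W\cap C_\ell$ is laminar proportional in its part.

**Axiom 6 (Laminar-Proportional-Uniformity).** If $W$ is laminar proportional, the system is budget-uniform.

**Axiom 7 (Perfect-Coverage-Uniformity).** If each voter approves exactly one member, and no unselected candidate has more supporters than any of the members, the system is budget-uniform.

A *type* is a maximal set of candidates with the same supporters.

**Axiom 8 (Perfect-Symmetry-Uniformity).** If any candidate can be mapped to any other by a profile automorphism, and all types contain equally many members, the system is budget-uniform.

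For a laminar profile, call $W$ *unproportional* if some split in a decomposition satisfies
$$
|W\cap C_1|+1<|W\cap C_2|\cdot\frac{|V_1|}{|V_2|}\tag{1}
$$
and some unselected candidate is approved by all of $V_1$.

**Axiom 9 (1-Unproportional-Responsiveness).** If $W$ is unproportional, the system is not budget-uniform.

In [1], this axiom is phrased through a recursively defined degree of unproportionality. The degree is $0$ on unanimous profiles and is unchanged by a deletion. At a split it is bounded by the maximum of the degrees of the parts and a local value, which reaches $1$ only under the condition above. Hence Axiom 9 covers every committee that is 1-laminar-unproportional in the sense of [1].

**Proposition 3.1.** *Laminar-coherence and 1-stability imply 1-unproportional-responsiveness.*

*Proof.* Take a split witnessing that $W$ is unproportional, and suppose all budgets equal $b$. By coherence and (L2), all voters in $V_1\cup V_2$ pay the same amount $q$ for members outside $C_1\cup C_2$. Since $V_2$ pays for $W\cap C_2$, we have $|V_2|(b-q)\ge|W\cap C_2|$. Together with (1), this gives
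$$
\sum_{i\in V_1}r_i=|V_1|(b-q)-|W\cap C_1|>1 .
$$
So $(c,\bot)$ is violated for an unselected candidate $c$ approved by all of $V_1$. ∎

## 4 Continuous Phragmén

### 4.1 Overview

Voters earn money at unit speed and spend it on members they approve. A voter with nothing left to pay for saves her income. Voters who are about to violate a constraint are blocked, and they are reactivated if a member would otherwise remain unpaid.

**Theorem 4.1** ([1, Theorem 4.3])**.** *Continuous Phragmén satisfies symmetry, laminar-coherence, 1-stability, single-winner-payment-responsiveness, budget-averaging, laminar-proportional-uniformity, perfect-coverage-uniformity, perfect-symmetry-uniformity, and 1-unproportional-responsiveness.*

### 4.2 Detailed Description

The following is Algorithm 1 of [1] in our notation. Payments and residuals start at $0$. A member $d$ is *unpaid* if its outstanding cost $h_d=1-\sum_i p(i,d)$ is positive. The rule maintains a set of *active* voters, initially $V$, and a set of *critical* members, initially empty. A member ceases to be critical once it is paid. A voter is *exempt* if she approves a critical member.

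While some member is unpaid, the rule performs a *round* of planning, spending, and pruning. It then finishes with a residual phase.

**Planning phase.** Repeat the following three steps until a pass blocks nobody.

1. *Assign.* Let $U$ be the set of active voters who approve an unpaid member. All other active voters get the *spending set* $D_i=\emptyset$. While $U\ne\emptyset$, let $M$ contain all unpaid members $d$ with $V[d]\cap U\neq\emptyset$ that minimize the ratio $h_d/|V[d]\cap U|$. Each $i\in U$ with $A_i\cap M\ne\emptyset$ gets $D_i=A_i\cap M$ and leaves $U$.
2. *Block.* An active voter $i$ *raises* $(c,d)$ if $i\in V[c]$ and either $d\in D_i$, or $D_i=\emptyset$ and $i\notin V[d]$. Every non-exempt voter who raises a tight constraint is *blocked*, that is, made inactive.
3. *Rescue.* All unpaid members without an active supporter become critical, and then all their supporters become active.

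The loop ends because each member becomes critical at most once and voters are reactivated only then. In the last pass, neither Block nor Rescue changes anything.

**Spending phase.** For a duration $\varepsilon>0$, every active voter $i$ earns money at rate $1$. She divides it evenly among $D_i$, or adds it to $r_i$ if $D_i=\emptyset$. Thus she raises exactly those constraints whose loads her money increases.

The phase ends no later than the first moment at which another member is fully paid or a constraint raised by a non-exempt voter becomes tight. The implementation in [1] takes the longest such duration; we allow any. By *time* we mean the total duration of spending so far.

**Pruning phase.** For each violated constraint $(c,d)$ with $d\in W$, write $L(c,d)=R+P$, where $R$ is the sum of residuals and $P\le1$ is the sum of payments. Assign the factor $(1-P)/R\in[0,1)$ to the voters in $V[c]\setminus V[d]$. Then multiply each residual by the smallest factor assigned to its voter, if there is one.

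**Residual phase.** Let $B$ be the largest budget after the last round. Call $i$ *open* if $b_i<B$ and $r_i$ appears in no tight constraint. As long as there are open voters, the residuals of the open voters of least budget grow at a common rate.

## 5 Proof of the Axiomatic Guarantees

Fix $(A,W)$ and a run of the rule.

**Symmetry.** Given the durations of its rounds, the rule is deterministic. It also makes no use of names: Assign keeps all minimizers, and every step treats all voters and constraints simultaneously. Relabelling the run by an automorphism of $(A,W)$ therefore gives a run on the same input with the same durations, which is the same run. So Axiom 1 holds at every moment and in the output.

**1-Stability and Budget-Averaging.** A voter who raises $(c,\bot)$ has an empty spending set. She approves no unpaid member and so is not exempt. Hence she is blocked if the constraint is tight, and spending stops when it becomes tight. Thus $(c,\bot)$ is never violated. Pruning reduces the load of any other violated constraint to at most $R\cdot\frac{1-P}{R}+P=1$ and increases no load. The residual phase never increases a tight load. This proves 1-stability.

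The payments sum to $k$, so $B\ge k/n$. A voter who ends with $b_i<k/n$ is not open, so $r_i$ appears in a tight constraint. This proves budget-averaging.

**Laminar-Coherence and 1-Unproportional-Responsiveness.** The following claim holds for arbitrary profiles.

**Claim 1.** *Let $d\in W$ and $S=V[d]$. If every supporter set that meets $S$ contains $S$ or is contained in $S$, then $p(i,d)=1/|S|$ for all $i\in S$.*

*Proof.* Call a candidate *inner* if its supporters form a proper subset of $S$. Any other candidate approved by someone in $S$ is approved by all of $S$.

We show that, while $d$ is unpaid, the voters in $S$ stay *in step*: they are all active or all inactive, and if active they receive the same spending set from Assign. They then pay the same amount for $d$, as required.

Suppose they have been in step so far. Then no inner member has received money, since it cannot belong to a common spending set. Moreover, if an inner member is critical, then so is $d$: when that member became critical, its supporters and hence all of $S$ were inactive. Consequently, all or none of the voters in $S$ are exempt. Only the three planning steps affect activity and spending sets.

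- *Assign.* Suppose $S$ is active. While $S\subseteq U$, the ratio of $d$ is at most $1/|S|$, and the ratio of an inner member $e$ is $1/|V[e]|>1/|S|$. So the first set $M$ that contains a candidate approved in $S$ contains no inner member. It gives all of $S$ the same nonempty spending set.
- *Block.* Suppose $i\in S$ raises a tight constraint $(c,e)$. Since $D_i\neq\emptyset$, we have $e\in D_i$, so $e$ is unpaid and $S\subseteq V[e]$. If $c$ were inner, then $V[c]\subseteq V[e]$ and $L(c,e)\le1-h_e<1$. Hence $S\subseteq V[c]$, and all of $S$ raise $(c,e)$. As they agree on exemption, all or none of them are blocked.
- *Rescue.* If $S$ is inactive, then $d$ has no active supporter, so all of $S$ is reactivated. ∎

On a laminar profile, Claim 1 applies to every member by (L1). Swapping two voters with equal approval sets is an automorphism of $(A,W)$, so their residuals agree by symmetry. This proves laminar-coherence, and Proposition 3.1 gives 1-unproportional-responsiveness.

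The remaining four axioms follow from one claim about blocking.

**Claim 2.**

*(a) A voter blocked at time $t$ approves an unselected candidate $c$ with $t\ge1/|V[c]|$.*

*(b) Nobody is blocked as long as every voter approves an unpaid member.*

*(c) Until the first voter is blocked, nothing is pruned and every budget equals the current time. If nobody is ever blocked, the output is budget-uniform.*

*Proof.* (a) At time $t$, all budgets are at most $t$. Each supporter of $c$ contributes at most her budget to $L(c,d)$, so $L(c,d)\le t\,|V[c]|$.

(b) No spending set has been empty so far. Hence all residuals are $0$, and in every raised constraint $(c,d)$ the candidate $d$ is an unpaid member. Therefore $L(c,d)\le1-h_d<1$.

(c) Until the first blocking, all voters are active and none is exempt. So spending never takes a load above $1$, and nothing is pruned. If this lasts through the final round, all budgets equal $B$ and the residual phase does nothing. ∎

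For the three uniformity axioms, it now suffices to show that nobody is blocked.

**Perfect-Coverage-Uniformity.** Let $s=\min_{d\in W}|V[d]|$. Unselected candidates have at most $s$ supporters, so by Claim 2(a) nobody is blocked before time $1/s$. Each voter approves just one member and spends on it until it is paid. Thus each $d\in W$ is paid at time $1/|V[d]|\le1/s$, and every planning phase takes place before time $1/s$.

**Perfect-Symmetry-Uniformity.** For $d,d'\in W$, take a profile automorphism sending $d$ to $d'$. It maps each type bijectively onto a type. All types contain equally many members, so composing it with suitable permutations within types gives an automorphism of $(A,W)$ that still sends $d$ to $d'$. By symmetry, $h_d=h_{d'}$ at all times, so all members become paid at the same moment. Every voter approves some type and hence some member. By Claim 2(b), nobody is blocked.

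**Laminar-Proportional-Uniformity.** By laminar-coherence, costs are shared equally. It follows by induction on the definition of laminar proportionality that every voter pays $k/n$ in total. Indeed, a member approved by all voters adds $1/n$ to each total, and at a split the ratios $|W\cap C_\ell|/|V_\ell|$ both equal $k/n$.

Let $\tau$ be the first time at which some voter $i$ approves no unpaid member. Before $\tau$, nobody saves and, by Claim 2(b), nobody is blocked. So every voter has paid exactly $\tau$ by then. Voter $i$ pays nothing afterwards, so $\tau=k/n$. The payments made by time $\tau$ thus sum to $k$, and there is no further round.

**Single-Winner-Payment-Responsiveness.** Let $d,i,j$ be as in Axiom 4, let $c\in A_j$ be an approval winner, and put $s=|V[c]|$. Every candidate approved by $i$, including $d$, has at most $s-1$ supporters. So before time $1/(s-1)$, the member $d$ is unpaid and, by Claim 2(a), voter $i$ is active. In particular, $d$ is not critical during this period.

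By Claim 2(a) and (c), up to time $1/s$ the supporters of $d$ pay their whole income to $d$, and all other voters save theirs. Hence $L(c,d)=st$ for $t\le1/s$. Since $j$ raises $(c,d)$ and is not exempt, a round ends at time $1/s$ and $j$ is then blocked. She is reactivated only if $d$ becomes critical, and from then on $i$ is active until $d$ is paid.

Thus $i$ pays whenever $j$ does, and between times $1/s$ and $1/(s-1)$, voter $i$ pays while $j$ does not. Therefore
$$
p(i,d)-p(j,d)\ \ge\ \frac1{s-1}-\frac1s\ >\ 0. \tag{2}
$$

This completes the proof of Theorem 4.1. ∎

## 6 Conclusion

The guarantees of Continuous Phragmén rest on few of its features. Claim 2 uses nothing about how voters rank their unpaid members, and the ratio in Assign enters only once, to keep money away from inner members in Claim 1. This may help in designing variants of the rule, for instance for candidates with unequal costs. The running-time bound in [1] is a separate statement, which we neither use nor reprove.

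## A Additional Discussion for Section 4

The rule is described in [1] with infinitesimal steps and implemented with steps that run until the next event. Section 5 covers the implementation and every finer choice of durations. The following two remarks show that the theorem does not depend on how the infinitesimal description is read.

**Vanishing durations.** For fixed $(A,W)$, every limit of outputs also satisfies the nine axioms. The definition of a price system and Axioms 1–3 and 6–8 consist of equations and weak inequalities. For 1-stable systems, Axiom 5 says that for each voter $i$, either $b_i\ge k/n$ or one of the finitely many constraints containing $r_i$ is tight. This is also a closed condition. Axiom 4 passes to the limit because the gap in (2) does not depend on the durations. Axiom 9 follows from Proposition 3.1.

**Accumulating rounds.** Suppose infinitely many rounds accumulate at some time. The payments and the quantities $t-b_i$ are nondecreasing and bounded, so payments and residuals converge. The active and critical sets are eventually constant, since each member becomes critical at most once and voters are reactivated only then. The run can therefore continue from the limit state.

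The properties that Section 5 carries between rounds (symmetry, the statements about loads and budgets, and being in step) all pass to this state. Every round has positive duration and increases the total payment at rate at least $1$. Hence the run ends by time $k$, after at most countably many rounds, and the proof applies to its output.
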